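\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{coro}[lemma]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dg}{^{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Four Points Pierce One of Two Cross-Intersecting Families of Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F_1$ and $\F_2$ be finite families of disks in the plane, of arbitrary radii, such that each disk of $\F_1$ meets each disk of $\F_2$. Gomez-Navarro and Roldán-Pensado conjectured that one of the two families can be pierced by $4$ points. We prove this conjecture. The number $4$ is optimal.

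The case $\F_1=\F_2$ is the theorem of Danzer and Stachó, which solved a problem of Gallai. Our argument does not use that theorem and gives a short proof of a stronger form of it: pairwise intersecting disks can always be pierced by the vertices and the center of an equilateral triangle.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the piercing number in the colorful version of Gallai's problem on disks.

A \emph{disk} is a closed circular disk of positive radius in $\R^2$. A set \emph{pierces} a family if it meets each member of the family. Two families are \emph{cross-intersecting} if each member of the first meets each member of the second. We review the monochromatic and colorful background, and then state our results in Section \ref{sec:main}.

\subsection{Gallai-type theorems}

Gallai asked how many points are needed to pierce a family of pairwise intersecting disks. For congruent disks the answer is $3$ \cite{HD}, and Karasev \cite{Kar} showed that $3$ points also suffice for the translates of any planar convex body. For arbitrary radii the answer is the following.

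\begin{theorem}[\cite{Dan,Sta}]\label{thm:Danzer}
Every finite family of pairwise intersecting disks can be pierced by $4$ points.
\end{theorem}

Grünbaum \cite{Gru} constructed a family for which $3$ points do not suffice, and smaller examples appear in \cite{Dan,HKM}. Danzer announced Theorem \ref{thm:Danzer} in 1956, but the proofs of Stachó and Danzer were only published in the 1980s. Both are intricate; see the discussion by Har-Peled et al.\ \cite{HKM}, who gave a short proof with $5$ points. Carmi, Katz and Morin \cite{CKM} later gave a constructive proof with $4$ points.

\subsection{Colorful theorems}

In a colorful statement, modeled on Lovász's Colorful Helly theorem \cite{Bar}, only sets from different families are assumed to intersect. Dol'nikov asked for a colorful version of Karasev's theorem. Jerónimo-Castro, Magazinov and Soberón \cite{JMS} proved several cases of it, and showed that one of two cross-intersecting families of congruent disks can be pierced by $3$ points. Gomez-Navarro and Roldán-Pensado \cite{GR} extended this to translates of a body of constant width. Martínez-Sandoval and Roldán-Pensado \cite{MR} obtained $4$ points for translates of any planar convex body.

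These results depend on the sets having the same size. For disks of arbitrary radii, \cite[Theorem 2.5(d)]{GR} shows that one of the two families can be pierced by $4$ points unless some line meets all the disks. The same paper ends by conjecturing that this exception is unnecessary.

\begin{conjecture}[\cite{GR}]\label{conj}
Of any two finite cross-intersecting families of disks, one can be pierced by $4$ points.
\end{conjecture}

The only unconditional bound we know of is $7$, from a classical argument (see \cite{Gru}). If the smallest disk has radius $1$ and belongs to $\F_1$, then every member of $\F_2$ contains a unit disk that meets it, and seven unit disks cover a disk of radius $2$.

\section{Main results}\label{sec:main}

We prove Conjecture \ref{conj}.

\begin{theorem}\label{thm:main}
Let $\F_1$ and $\F_2$ be finite cross-intersecting families of disks. Then $\F_1$ or $\F_2$ can be pierced by $4$ points.
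\end{theorem}

Taking both families equal to Grünbaum's example shows that $4$ is optimal. By affine invariance, the theorem also holds for homothetic copies of an ellipse.

The proof splits according to how far apart two disks of the same family can be. The \emph{inversive distance} of disks $D,D'$ with centers $c,c'$ and radii $r,r'$ is
\[
\delta(D,D')=\frac{|c-c'|^2-r^2-r'^2}{2rr'}.
\]
The disks are disjoint exactly when $\delta(D,D')>1$.

\begin{theorem}\label{thm:far}
Let $\F$ be a finite family of disks and let $E,E'\in\F$ be a pair with the largest inversive distance. If $\delta(E,E')\ge 4/3$, then the members of $\F$ that meet both $E$ and $E'$ can be pierced by $4$ points.
\end{theorem}

This is proved in Section \ref{sec:far} by reducing it to a problem on arcs of a circle. A lemma on piercing the large disks that meet two given intersecting disks plays a related role in \cite{HKM}.

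\begin{theorem}\label{thm:near}
Let $\F_1$ and $\F_2$ be finite cross-intersecting families of disks, and suppose that all inversive distances in $\F_1\cup\F_2$ are at most $4/3$. Then $\F_1$ or $\F_2$ is pierced by the vertices and the center of some equilateral triangle.
\end{theorem}

The proof, in Section \ref{sec:near}, is topological. It relies on one geometric lemma, which is proved in Section \ref{sec:label}. No computer search is involved; the decimal constants that appear are bounds for explicit elementary expressions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If Theorem \ref{thm:near} does not apply, a pair $E,E'$ with the largest inversive distance in $\F_1\cup\F_2$ satisfies $\delta(E,E')>4/3$. These disks are disjoint, so they belong to the same family. All members of the other family meet both of them, and Theorem \ref{thm:far} applies.
\end{proof}

Setting $\F_1=\F_2$ in Theorem \ref{thm:near}, we obtain Theorem \ref{thm:Danzer} with a piercing set of prescribed shape.

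\begin{coro}\label{cor:mono}
Every finite family of pairwise intersecting disks is pierced by the vertices and the center of some equilateral triangle.
\end{coro}

We use some standard facts about $\delta$ (see \cite{Bea}). Every disk, closed half-plane or closed exterior of a disk can be written as
\[
D=\{x:\ (\tau+z)|x|^2-2\ip{\xi}{x}+\tau-z\le 0\},\qquad |\xi|^2+z^2-\tau^2=1,
\]
with $\xi\in\R^2$ and $z,\tau\in\R$. The formula
\begin{equation}\label{eq:delta}
\delta(D,D')=\tau\tau'-zz'-\ip{\xi}{\xi'}
\end{equation}
extends $\delta$ to these regions, and it is invariant under Möbius transformations. For a half-plane $\{x:\ip xv\ge h\}$ with $|v|=1$ and a disk with center $c$ and radius $r$, it equals $(h-\ip cv)/r$. For disjoint regions, $\delta$ is the hyperbolic cosine of the distance between the half-spaces they span in hyperbolic $3$-space. In particular, it does not decrease when disjoint regions are made smaller.

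\section{Proof of Theorem \ref{thm:far}}\label{sec:far}

Write $\delta(E,E')=\cosh 2b$ with $b>0$, and put $q=\tanh^2(b/2)$. Then
\[
\cosh b=\frac{1+q}{1-q},\qquad \sinh^2 b=\frac{4q}{(1-q)^2},
\]
and $\cosh 2b\ge 4/3$ gives $q>1/26$. We need the following inequality.

\begin{lemma}\label{lem:ineq}
If $1/26\le q\le p<1$, then
\[
\frac{(p-q)(1-p)^2}{p(1-pq)}<\frac{16q}{(1+q)^2}.
\]
\end{lemma}

\begin{proof}
The left side decreases with $q$ and the right side increases, so we may take $q=1/26$. The right side is then $416/729>0.57$. If $p\ge1/4$, the left side is at most $(1-p)^2\le 9/16<0.57$. If $p\le 1/4$, then
\begin{align*}
0.57\,p(26-p)-(26p-1)(1-p)^2&=1-13.18p+52.43p^2-26p^3\\
&\ge 1-13.18p+45.93p^2,
\end{align*}
and the last polynomial is positive because its discriminant is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
Apply a Möbius transformation so that $E=\{|x|\le e^{-b}\}$ and $E'=\{|x|\ge e^{b}\}$. These two regions have $\xi=0$, $\tau=\sinh b$ and $z=\pm\cosh b$. A member of $\F$ that meets both has inversive distance at most $1$ from each of them, so
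\begin{equation}\label{eq:meet}
\tau\sinh b+|z|\cosh b\le 1.
\end{equation}
It meets the unit circle in the set $\{x:|x|=1,\ \ip\xi x\ge\tau\}$, which is an arc of positive length or the whole circle.

It is enough to show that no four of these arcs are pairwise disjoint. Indeed, choose any point of the circle. The arcs that miss it are then intervals with no four pairwise disjoint, so three more points pierce them.

Suppose that $D_1,\dots,D_4$ give pairwise disjoint arcs, in this cyclic order, of lengths $2\ell_1,\dots,2\ell_4$. Since $\cos\ell_i=\tau_i/|\xi_i|$, we have $|z_i|<1$. Write $|z_i|=\tanh\eta_i$ with $\eta_i\ge0$. Then
\[
|\xi_i|=\frac{1}{\sin\ell_i\cosh\eta_i},\qquad \tau_i=\frac{\cot\ell_i}{\cosh\eta_i}.
\]
With $y_i=\sqrt q\,e^{\eta_i}$, condition \eqref{eq:meet} becomes $2\cot\ell_i\le 1/y_i-y_i$. Put $x_i=\tan(\ell_i/2)$, so that $2\cot\ell_i=1/x_i-x_i$. It follows that
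\begin{equation}\label{eq:eta}
1\le e^{\eta_i}\le x_i/\sqrt q.
\end{equation}

Let $\Delta_{ij}$ be the angle between $\xi_i$ and $\xi_j$, and set
\[
K_{ij}=\frac{\cos\ell_i\cos\ell_j-\cos\Delta_{ij}}{\sin\ell_i\sin\ell_j}.
\]
This is the hyperbolic cosine of the distance between the half-planes that the two arcs span in the Poincaré disk, so it does not increase when the arcs are enlarged. If the four arcs are enlarged until they tile the circle, then $K_{13}-1$ becomes $2\sin\ell_2\sin\ell_4/(\sin\ell_1\sin\ell_3)$, in terms of the new lengths, and likewise for $K_{24}-1$. Hence the original arcs satisfy
\begin{equation}\label{eq:cross}
(K_{13}-1)(K_{24}-1)\ge4.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
K_{13}-1\le 2T^2,\qquad\text{where } T=\tan\frac{\ell_1+\ell_3}{2}.
\end{equation}
The choice of $E,E'$ gives $\delta(D_1,D_3)\le\cosh 2b$. By \eqref{eq:delta},
\begin{align*}
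K_{13}&\le\cosh2b\cosh\eta_1\cosh\eta_3+\sinh\eta_1\sinh\eta_3\\
&=\cosh^2b\cosh(\eta_1+\eta_3)+\sinh^2b\cosh(\eta_1-\eta_3).
\end{align*}
The first line shows that this bound increases with $\eta_1$ and $\eta_3$, so we may substitute the upper bounds \eqref{eq:eta}. Put $p=x_1x_3$ and $g(t)=t/(1-t)^2$. Then $q\le p<1$ and $x_1+x_3=(1-p)T$, and we get
\[
2(K_{13}-1)\le\cosh^2b\,\frac{(p-q)^2}{pq}+\sinh^2b\,\frac{(x_1+x_3)^2}{p}
=\cosh^2b\,\frac{(p-q)^2}{pq}+4T^2\,\frac{g(q)}{g(p)}.
\]
Since $T^2\ge4g(p)$ and $g(p)\ge g(q)$,
\begin{align*}
4T^2-2(K_{13}-1)&\ge16\bigl(g(p)-g(q)\bigr)-\cosh^2b\,\frac{(p-q)^2}{pq}\\
&=\frac{p-q}{(1-q)^2}\left(\frac{16(1-pq)}{(1-p)^2}-\frac{(1+q)^2(p-q)}{pq}\right).
\end{align*}
This is non-negative by Lemma \ref{lem:ineq}, which proves \eqref{eq:claim}.

The same bound holds for $D_2$ and $D_4$. As $\ell_1+\dots+\ell_4<\pi$,
\[
(K_{13}-1)(K_{24}-1)\le4\tan^2\frac{\ell_1+\ell_3}{2}\,\tan^2\frac{\ell_2+\ell_4}{2}<4,
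\]
which contradicts \eqref{eq:cross}.
\end{proof}

\section{Proof of Theorem \ref{thm:near}}\label{sec:near}

As in the KKM arguments of \cite{MZ,GR}, we move a candidate transversal until the sets that it misses are in a balanced position. We do this for both families at once, with two oppositely oriented triangles. Every balanced position turns out to single out one of three directions. Rotating the triangles then gives a contradiction by a degree count modulo $3$, of the kind used for Borsuk--Ulam-type theorems \cite{Dol}.

Let $u_1,u_2,u_3$ be unit vectors with sum $0$, and let
\[
P=\{0,-u_1,-u_2,-u_3\}.
\]
The \emph{sector} $S_k$ is the closed cone of vectors that make an angle of at most $60\dg$ with $u_k$. The \emph{tilt} of a unit vector $v\in S_k$ is its angle $\alpha$ with $u_k$, and we put $h(v)=\cos(60\dg-\alpha)$. The \emph{models} of $S_k$ are the following sets, where $v\in S_k$ is a unit vector and $\lambda\ge1$:
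\begin{itemize}
\item the disk $I(v)$ with center $v/(2h(v))$ and radius $1/(2h(v))$,
\item the disk $V(\lambda)$ with center $\lambda u_k$ and radius $\sqrt{\lambda^2-\lambda+1}$,
\item the half-plane $H(v)=\{x:\ip xv\ge h(v)\}$.
\end{itemize}
The centers of these disks run along the edges of the Voronoi diagram of $P$, and $I(u_k)=V(1)$. We use four overlapping classes of models:
\[
\begin{array}{ll}
\text{\emph{inner}:}\ \ I(v),\text{ and }V(\lambda)\text{ with }\lambda\le2;\qquad&
\text{\emph{outer}:}\ \ H(v),\text{ and }V(\lambda)\text{ with }\lambda\ge2;\\[2pt]
\text{\emph{low}:}\ \ V(\lambda)\text{ with }2\le\lambda\le4;&
\text{\emph{high}:}\ \ H(v),\text{ and }V(\lambda)\text{ with }\lambda\ge4.
\end{array}
\]
Every outer model is low or high. Let $\Sigma_\lambda$ be the closed polygon with consecutive vertices $\lambda u_1,-u_3,\lambda u_2,-u_1,\lambda u_3,-u_2$. Thus $\Sigma_2$ is an equilateral triangle of inradius $1$. Call a disk \emph{free} if its interior misses $P$.

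\begin{lemma}\label{lem:model}
To each free disk $D$ with center $c\in S_k$ we can assign a model of $S_k$ that contains $D$. This model is inner, outer, low or high exactly when
\[
c\in\Sigma_2,\qquad c\notin\inte\Sigma_2,\qquad c\in\Sigma_4\setminus\inte\Sigma_2,\qquad c\notin\inte\Sigma_4,
\]
respectively.
\end{lemma}

\begin{proof}
The point $c$ lies in the cone spanned by $u_k$ and $e=-u_l$, for some $l\ne k$. One of $0$ and $e$ is a point of $P$ nearest to $c$. Enlarge $D$ to the concentric disk whose boundary passes through this point. Then dilate it from this point until its center reaches the segment $[e/2,u_k]$ or the ray $\{\lambda u_k:\lambda\ge1\}$. The result is some $I(v)$ or $V(\lambda)$.

If the center never reaches either set, then the dilation is from $e$, the direction $v$ of $c-e$ lies in the cone, and $D\subset\{x:\ip{x-e}{v}\ge0\}=H(v)$. For $\lambda>1$, the outcome is $V(\lambda)$ exactly when $c$ lies on the segment from $e$ to $\lambda u_k$, which is a side of $\Sigma_\lambda$. The last assertion follows.
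\end{proof}

A \emph{chain} in a family of disks consists of an ordering $(i,j,k)$ of $1,2,3$ and four free members, not necessarily distinct, whose models are
\[
U_i\text{ (outer, of $S_i$)},\quad U_j\text{ (outer, of $S_j$)},\quad L_j\text{ (inner, of $S_j$)},\quad L_k\text{ (inner, of $S_k$)}.
\]
The chain has \emph{label} $i$ if $U_i$ is high, and label $j$ if $U_i$ is low. Every chain has at least one label. By Lemma \ref{lem:model}, having a chain with a given label is a closed condition on the centers and radii of a finite family.

\begin{lemma}\label{lem:label}
Let $\F_1,\F_2$ satisfy the hypotheses of Theorem \ref{thm:near}, and let $p,p'\in\R^2$ and $s,s'>0$. If $(\F_1-p)/s$ has a chain with label $k$ and $(p'-\F_2)/s'$ has a chain with label $k'$, then $k=k'$.
\end{lemma}

We prove this lemma in the next section.

\begin{proof}[Proof of Theorem \ref{thm:near}]
Suppose that no similar copy of $P$ pierces either family. Let $r$ be the smallest radius, and choose $N\ge r$ so that all centers have norm at most $N$. Define
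\[
W=\{(p,s,p',s')\in\R^6:\ |p|,|p'|\le10N,\ \ r/3\le s,s'\le22N\}.
\]
Let $R_\theta$ denote rotation by $\theta$. For $w=(p,s,p',s')\in W$ and $\theta\in\R$, consider
\[
\G_1=R_{-\theta}(\F_1-p)/s,\qquad \G_2=R_{-\theta}(p'-\F_2)/s'.
\]
Each of these families has a member disjoint from $P$.

Let $Z_k\subset W\times\R$ be the closed set of pairs $(w,\theta)$ for which both $\G_1$ and $\G_2$ have a chain with label $k$. Apply Lemma \ref{lem:label} to the rotated families. It shows that $Z_1,Z_2,Z_3$ are pairwise disjoint, and that their union contains every pair for which both families have a chain. The shift $\theta\mapsto\theta+120\dg$ permutes the three sets cyclically. By periodicity and compactness, their open $\rho$-neighborhoods $O_1,O_2,O_3$ are pairwise disjoint for some $\rho>0$.

We now construct a map whose zeros lie in these neighborhoods. For $0<\varepsilon<1/10$, take a continuous partition of unity $\chi_1,\chi_2,\chi_3$ on $\R^2\setminus\{0\}$, permuted cyclically by $R_{120\dg}$, with $\chi_k$ supported within $\varepsilon$ radians of $S_k$. Take also a continuous $R_{120\dg}$-invariant function $\zeta:\R^2\to[-1,1]$ which, at distance at least $\varepsilon$ from $\partial\Sigma_2$, equals $-1$ inside $\Sigma_2$ and $1$ outside. Writing $c_D$ for the center of $D$, set
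\[
\Phi(\G)=\sum_{D\in\G}\dist(D,P)\sum_{k=1}^3\chi_k(c_D)u_k,\qquad
\Psi(\G)=\sum_{D\in\G}\dist(D,P)\,\zeta(c_D).
\]
A term vanishes when $c_D$ is close to $0$, so
\[
F_\theta(w)=\bigl(R_\theta\Phi(\G_1),\ \Psi(\G_1),\ -R_\theta\Phi(\G_2),\ \Psi(\G_2)\bigr)\in\R^6
\]
is continuous in $(w,\theta)$. Moreover, $F_{\theta+120\dg}=F_\theta$.

Consider $F_\theta$ on $\partial W$. If $|p|=10N$, every vector $R_\theta u_k$ that occurs in $R_\theta\Phi(\G_1)$ with positive weight makes an angle of less than $72\dg$ with $-p$. If $s=r/3$, all radii in $\G_1$ are at least $3$. Then the members that miss $P$ have $|c_D|\ge3$, so $\Psi(\G_1)>0$. If $s=22N$, all centers in $\G_1$ have norm at most $1/2$, so $\Psi(\G_1)<0$. The same reasoning applies to $p'$ and $s'$. Thus $F_\theta$ points strictly inward on $\partial W$, and
\[
\deg(F_\theta,\inte W,0)=(-1)^6=1.
\]

Suppose that $F_\theta(w)=0$, and let $\G$ be $\G_1$ or $\G_2$. Normalize the six non-negative numbers
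\[
m_k^{\pm}=\sum_{D\in\G}\dist(D,P)\,\chi_k(c_D)\bigl(1\pm\zeta(c_D)\bigr)
\]
to have sum $1$. The equations $\Phi(\G)=0$ and $\Psi(\G)=0$ say that $m_k^++m_k^-=1/3$ for each $k$ and that $m_1^++m_2^++m_3^+=1/2$. Order the indices so that $m_i^+\ge m_j^+\ge m_k^+$. Then $1/12\le m_j^+\le1/4$, so $m_i^+,m_j^+,m_j^-,m_k^-$ are all positive. This gives four free disks that satisfy the conditions for a chain up to an error of $\varepsilon$.

Consequently, if $\varepsilon$ is small enough, all zeros $(w,\theta)$ lie in $O_1\cup O_2\cup O_3$. Otherwise we could take a convergent sequence of zeros outside this union, with $\varepsilon\to0$ and $0\le\theta\le360\dg$, along which the orderings and the chosen members are constant. At its limit both families would have a chain, which is impossible outside $Z_1\cup Z_2\cup Z_3$.

Fix such an $\varepsilon$ and define
\[
n_k=\deg\bigl(F_\theta,\ \{w\in\inte W:(w,\theta)\in O_k\},\ 0\bigr).
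\]
There are no zeros on $\partial O_k$ or on $\partial W\times\R$. By the general homotopy invariance of the degree, $n_k$ does not depend on $\theta$. Shifting $\theta$ by $120\dg$ preserves $F_\theta$ and permutes the sets $O_k$ cyclically, so $n_1=n_2=n_3$. By additivity, $n_1+n_2+n_3=1$. This is a contradiction.
\end{proof}

\section{Proof of Lemma \ref{lem:label}}\label{sec:label}

We show that chains with different labels contain two disjoint disks from different families. Define the angle $\omega=20.33\ldots\dg$ by $\cos(60\dg-\omega)=4/(3\sqrt3)$. We will use the values
\begin{gather*}
\cos\omega=0.93767\ldots,\qquad \sin\omega=0.34752\ldots,\qquad \sin(60\dg-\omega)=0.63828\ldots,\\
\sin(30\dg-\omega)=0.16787\ldots,\qquad\cos(30\dg-\omega)=0.98580\ldots,\qquad\sin(30\dg+\omega)=0.76980\ldots.
\end{gather*}
A unit vector of $S_k$ \emph{leans towards} $S_j$ if it lies in the half of $S_k$ adjacent to $S_j$. A model is \emph{tame} if it is some $V(\lambda)$, or if it is $I(v)$ or $H(v)$ where $v$ has tilt at most $\omega$.

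\subsection{Bounds on the tilts}

The bound $4/3$ on inversive distances is used only in the following lemma.

\begin{lemma}\label{lem:tame}
Let $U_1,U_2,L_2,L_3$ be the models of a chain in a family whose inversive distances are at most $4/3$. Then:
\begin{enumerate}[\qquad(a)]
\item $U_1$ and $L_3$ are tame;
\item $L_2$ is tame, or $L_2=I(v)$ where $v$ leans towards $S_1$;
\item $U_2$ is tame, or $U_2=H(v)$ where $v$ leans towards $S_3$;
\item if $U_1$ is low and $U_2=H(v)$, then $v$ has tilt at most $44.1\dg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two of the models have inversive distance at most $4/3$, since otherwise the disks inside them would violate the hypothesis.

Let $v\in S_k$ lean towards $S_j$, and let $S_l$ be the third sector. The angle $\psi$ between $v$ and $-u_l$ is $60\dg$ minus the tilt of $v$, and $h(v)=\cos\psi$. For the models $V(\lambda)$ of $S_l$, direct substitution gives
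\begin{equation}\label{eq:tilt}
\delta\bigl(I(v),V(\lambda)\bigr)=\frac{(2\lambda-1)\cos\psi}{\sqrt{\lambda^2-\lambda+1}},\qquad
\delta\bigl(H(v),V(\lambda)\bigr)=\frac{(\lambda+1)\cos\psi}{\sqrt{\lambda^2-\lambda+1}}.
\end{equation}
The first is at least $\sqrt3\cos\psi$ for $\lambda\ge2$, and so is the second for $1\le\lambda\le2$. If $v'\in S_l$ has tilt $\alpha$, then
\begin{align*}
\delta\bigl(I(v),H(v')\bigr)=\delta\bigl(H(v),I(v')\bigr)&=2h(v)h(v')-\ip v{v'}\\
&\ge2\cos\psi\cos(60\dg-\alpha)+\cos(\psi+\alpha)\\
&=2\cos\psi\cos\alpha+(\sqrt3\cos\psi-\sin\psi)\sin\alpha.
\end{align*}

Suppose that the tilt of $v$ exceeds $\omega$. Then $\sqrt3\cos\psi>4/3$, and the last expression is at least $1.53\cos\alpha+0.69\sin\alpha$, which exceeds $1.36$ on $[0,60\dg]$. Hence $I(v)$ cannot occur in the chain together with an outer model of $S_l$, and $H(v)$ cannot occur together with an inner model of $S_l$. This proves (a), (b) and (c).

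For (d), we may assume that $v$ leans towards $S_3$. The second expression in \eqref{eq:tilt} is at least $5\cos\psi/\sqrt{13}$ for $2\le\lambda\le4$. Therefore $\cos\psi\le4\sqrt{13}/15<\cos15.9\dg$.
\end{proof}

\subsection{Bounds on the depths}

The \emph{depth} of a model $T$ in the direction of a unit vector $v$ is $d_T(v)=\inf_{x\in T}\ip xv$. For a disk with center $c$ and radius $r$ it equals $\ip cv-r$. Also $d_{H(v)}(v)=h(v)\ge1/2$.

\begin{lemma}\label{lem:depth}
Let $T$ be a model of $S_k$, and let $v\in S_k$ have tilt $\alpha$.
\begin{enumerate}[\qquad(a)]
\item If $T$ is an outer disk, then $d_T(u_k)\ge0.2679$. If it is a high disk, then $d_T(u_k)\ge0.3944$.
\item If $T$ is inner, then $d_T(u_k)\ge-1/4$ and $h(v)+d_T(v)\ge1/4$.
\item If $T$ is inner and tame, then $d_T(u_k)\ge-0.0405$, and $d_T(v)\ge-0.157$ for $\alpha\le\omega$.
\item If $T$ is low, then $d_T(v)\ge0.14$ for $\alpha\le\omega$, and $h(v)+d_T(v)\ge0.228$ for $\alpha\le44.1\dg$.
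\end{enumerate}
\end{lemma}

\begin{proof}
The function $\lambda-\sqrt{\lambda^2-\lambda+1}$ is increasing, and its values at $2$ and $4$ give (a).

Among disks with a fixed boundary point, the depth is a concave function of the center. So in (b)--(d) we only need to examine the ends of the segments along which the centers move. The corresponding lower bounds for $d_T(v)$ are:
\[
\begin{array}{l|l}
T&\text{lower bound for }d_T(v)\\ \hline
I(v'),\ v'\text{ of tilt }60\dg&\frac12\bigl(\cos(\alpha+60\dg)-1\bigr)\\[2pt]
I(v'),\ v'\text{ of tilt }\omega&\frac{3\sqrt3}{8}\bigl(\cos(\alpha+\omega)-1\bigr)\\[2pt]
V(1)&\cos\alpha-1\\
V(2)&2\cos\alpha-\sqrt3\\
V(4)&4\cos\alpha-\sqrt{13}
\end{array}
\]
Part (b) involves rows $1,3,4$, part (c) rows $2,3,4$, and part (d) rows $4,5$. All the entries decrease with $\alpha$, so evaluating at $0$ and $\omega$ gives the bounds on $d_T$. After adding $h(v)=\cos(60\dg-\alpha)$, rows $1,3,4,5$ are concave on $[0,60\dg]$. Evaluating at the endpoints gives the minima $1/4$, $1/2$ and $2-\sqrt3$ for rows $1,3,4$. On $[0,44.1\dg]$ it gives the minimum $0.2286\ldots$ for row $5$.
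\end{proof}

\subsection{Comparing two chains}

\begin{proof}[Proof of Lemma \ref{lem:label}]
Let $T$ be a model of the first chain and $M$ a model of the second. As the families are cross-intersecting, $p+sT$ meets $p'-s'M$, that is, $p'-p\in sT+s'M$. This condition is symmetric in the two chains, so we may assume that $\sigma_0=s'/s\le1$. With $t=(p'-p)/s$ we obtain
\begin{equation}\label{eq:basic}
\ip tv\ge d_T(v)+\sigma_0\,d_M(v)\qquad\text{for every unit vector }v.
\end{equation}

Number the sectors so that the first chain has models $U_1,U_2,L_2,L_3$. From the second chain keep its first outer model and its two inner models. These belong to different sectors, and we call them $M_1,M_2,M_3$ accordingly. Let $M_a$ be the first outer model. By Lemma \ref{lem:tame}, $M_a$ and at least one of the other two are tame. We will rule out the following cases.
\begin{enumerate}[\qquad {Case} 1.]
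\item $a=3$.
\item $a=1$ and one of $U_1,M_1$ is low; or $a=2$, $U_1$ is low and one of $U_2,M_2$ is low.
\item $a=2$ and $U_1$ is high.
\end{enumerate}
This suffices. If none of them holds, then either $a=1$ and neither $U_1$ nor $M_1$ is low, or $a=2$, $U_1$ is not high and $M_2$ is not low. In both situations $a$ is the only label of each chain.

Put $T_1=U_1$ and $T_3=L_3$. Put $T_2=U_2$ in Cases 1 and 2, and $T_2=L_2$ in Case 3. In every case, at most one of $T_k,M_k$ is a half-plane. If one is, write it as $H(v_k)$; otherwise let $v_k=u_k$. Define
\[
G_k(\sigma)=d_{T_k}(v_k)+\sigma\,d_{M_k}(v_k).
\]
By \eqref{eq:basic}, a relation $\sum\mu_kv_k=0$ with $\mu_k\ge0$ implies $\sum\mu_kG_k(\sigma_0)\le0$. The sum is affine in $\sigma$, so we reach a contradiction by showing that it is positive at $\sigma=0$ and at $\sigma=1$.

Parts (a) and (b) of Lemma \ref{lem:depth} show that, when one of $T_k,M_k$ is outer and the other is inner,
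\begin{equation}\label{eq:pair}
G_k(1)\ge\begin{cases}0.0179&\text{if both are disks (and then $v_k=u_k$)},\\ 1/4&\text{if one is a half-plane.}\end{cases}
\end{equation}

Choose coordinates with $u_3=(0,-1)$ and $u_1=(\cos30\dg,\sin30\dg)$, and write
\[
v_1=(\cos\varphi_1,\sin\varphi_1),\qquad v_2=(-\cos\varphi_2,\sin\varphi_2).
\]
The tilts of these vectors are $|\varphi_k-30\dg|$. By Lemma \ref{lem:tame}, all of $v_1,v_2,v_3$ have tilt at most $\omega$, with one possible exception: if $T_2=H(v_2)$, we may have $-30\dg\le\varphi_2<30\dg-\omega$. In particular, $\sin\varphi_k<0.77$ for $k=1,2$.

\medskip
\noindent\emph{We may assume that $\varphi_1+\varphi_2\ge0$.} Suppose not. Then $\varphi_2<-(30\dg-\omega)$, so $T_2=H(v_2)$. Also $\varphi_1<30\dg$, so one of $T_1,M_1$ is a half-plane. These two facts exclude $a=2$, and thus $M_2$ is inner. Lemma \ref{lem:depth} gives
\[
G_1(0)\ge0,\qquad G_2(0)\ge1/2,\qquad G_1(1)\ge1/4,\qquad G_2(1)\ge1/4.
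\]
As a third inequality we use \eqref{eq:basic} for $L_2$ and $M_2$ in the direction $u_2$. Its right side is at least $-1/2$. We have
\[
\sin(30\dg-\varphi_2)\,v_1+\sin(30\dg+\varphi_1)\,v_2+\sin(-\varphi_1-\varphi_2)\,u_2=0.
\]
The first two coefficients are at least $\sin(60\dg-\omega)>0.63$, and the third lies between $0$ and $\sin\omega<0.35$. The weighted sum is therefore at least $(0.63-0.35)/2>0$ at both $\sigma=0$ and $\sigma=1$, a contradiction.

\medskip
\noindent\emph{Case 1.} The angles between consecutive vectors among $v_1,v_2,v_3$ are at most $180\dg$. Hence there is a non-trivial relation $\sum\mu_kv_k=0$ with $\mu_k\ge0$, and the triangle inequality gives $\mu_3\le\mu_1+\mu_2$. At $\sigma=0$ we have $G_1,G_2\ge0.2679$ and $G_3\ge-0.157$, so the weighted sum is positive. At $\sigma=1$ every $G_k$ is positive by \eqref{eq:pair}.

\medskip
In the remaining cases $v_3=u_3$, and we use the relation
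\[
\frac{v_1}{\cos\varphi_1}+\frac{v_2}{\cos\varphi_2}+(\tan\varphi_1+\tan\varphi_2)\,u_3=0,
\]
whose coefficients are non-negative. If $G_3\ge-m$, the weighted sum is at least $Q_1+Q_2$, where
\[
Q_k=\frac{G_k-m\sin\varphi_k}{\cos\varphi_k}.
\]
We may take $m=0.0405$ at $\sigma=0$. At $\sigma=1$ we may take $m=0.2905$, or $m=0.081$ if $M_3$ is tame. When \eqref{eq:pair} applies to $k$, it gives at $\sigma=1$
\begin{equation}\label{eq:Q}
Q_k>-0.148\ \text{ for }m=0.2905,\qquad Q_k>-0.027\ \text{ for }m=0.081.
\end{equation}
Indeed, two disks have $\varphi_k=30\dg$, and with a half-plane the numerator is at least $1/4-0.77m>0$.

\medskip
\noindent\emph{Case 2.} At $\sigma=0$ we have $G_1,G_2\ge0.14$ by Lemma \ref{lem:depth}, so $Q_1,Q_2>0$.

Let $\sigma=1$ and $m=0.2905$. Both $T_a$ and $M_a$ are outer, and one of them is low. If $v_a$ has tilt at most $\omega$, then $G_a\ge\min\{2\cdot0.2679,\ 0.5+0.14\}$, so $Q_a>0.24$. Otherwise $a=2$, $T_2=H(v_2)$, and $U_1$ and $M_2$ are low. Then $v_2$ has tilt at most $44.1\dg$ by Lemma \ref{lem:tame}(d), so $G_2\ge0.228$. Since $\sin\varphi_2<0.168$, we get $Q_a>0.179$. The other index in $\{1,2\}$ satisfies \eqref{eq:Q}, and hence $Q_1+Q_2>0$.

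\medskip
\noindent\emph{Case 3.} Let $\sigma=0$ and $m=0.0405$. If $U_1$ is a half-plane, then $Q_1\ge0.5-m>0.45$. If it is a high disk, then
\[
Q_1\ge\frac{0.3944-m/2}{\cos30\dg}>0.432.
\]
Here $v_2$ has tilt at most $\omega$. By Lemma \ref{lem:tame}(b), either $L_2$ is tame or its center lies on the segment from $u_2$ to $(0,1/2)$. The model centered at $(0,1/2)$ has radius $1/2$. By concavity of the depth along this segment,
\[
G_2\ge\min\{-0.157,\ (\sin\varphi_2-1)/2\}.
\]
The first value gives $Q_2\ge-(0.157+0.77m)/0.638>-0.3$. The second gives
\[
Q_2\ge-\frac{0.5-0.4595\sin\varphi_2}{\cos\varphi_2}.
\]
The fraction decreases with $\varphi_2$ as long as $\sin\varphi_2<0.919$, and at $\varphi_2=30\dg-\omega$ it is less than $0.429$. Therefore $Q_1+Q_2>0$.

Finally, let $\sigma=1$. If $M_3$ is tame, take $m=0.081$. Then $G_1\ge0.3944-1/4$, so $Q_1>0.06$, while $Q_2>-0.027$ by \eqref{eq:Q}. If $M_3$ is not tame, then $M_1$ is, and
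\[
G_1\ge\min\{0.3944-0.0405,\ 0.5-0.157\}=0.343.
\]
Take $m=0.2905$. The Cauchy--Schwarz inequality gives $m\sin\varphi_1+\sqrt{G_1^2-m^2}\cos\varphi_1\le G_1$, so
\[
Q_1\ge\sqrt{0.343^2-0.2905^2}>0.18,
\]
while $Q_2>-0.148$ by \eqref{eq:Q}. In both situations $Q_1+Q_2>0$. This rules out the last case.
\end{proof}

\section{Conclusions and future work}

Theorem \ref{thm:main} shows that the colorful and the monochromatic versions of Gallai's problem for disks have the same answer. We do not know whether the two answers agree for the homothetic copies of every planar convex body. Our proof depends on Möbius invariance and on rotations, and neither is available for a general body.

If $\F_1,\dots,\F_n$ are pairwise cross-intersecting families of disks, Theorem \ref{thm:main} shows that all but at most one of them can each be pierced by $4$ points. It remains open whether a single set of $4$ points always pierces $n-1$ of the families. For translates of a convex body this holds by \cite{MR}.

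The proof of Theorem \ref{thm:near} is not constructive. It would be interesting to find the four points in linear time, as \cite{CKM} does for one family.

\end{document}
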